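# A many-body design rule for passive atomtronic filters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Density-functional simulations indicate that a barbell trap sorts a repulsive two-component Fermi gas into its two rings. We prove such filtering for a many-body Schrödinger Hamiltonian and determine which traps achieve it. The repulsion acts between unlike atoms, with strength $c$ and a range that may shrink as $N^{-\beta}$ for any $0<\beta<3/7$. For $c>2\pi$ we obtain the ground-state energy up to and including the domain-wall term. In every low-energy state, the wall follows a shortest curve that bisects the cloud, with length weighted by the squared local Fermi energy. A long barbell therefore filters with purity tending to one if its bridge weighs less than two ring arms, and fails if it weighs more than four. Any small bias well above $N^{-3}$ Fermi energies per atom decides which ring receives which species. We also show that no unbiased equilibrium state of a spin-rotation-invariant gas can filter.

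## I. Introduction

Atomtronic circuits need elements that route atoms according to their internal state. Hue, Trappe, Grochowski, Lau, and Kwek [1] proposed a passive one, made of two ring traps joined by a bridge. Using density–potential functional theory (DPFT), previously compared with Hartree–Fock theory [2], they found numerically that each ring collects one species when the repulsion is strong. At large atom numbers their threshold approaches $c=2\pi$. These simulations use an approximate functional and a finite set of traps. They do not establish that the many-body ground state filters, or give a general criterion on the trap.

The difficulty is that the Thomas–Fermi (TF) energy does not depend on where the domain walls lie. Rigorous semiclassical limits for interacting fermions [3,4] identify this leading order, whereas filtering is decided at the next one. Wall locations have been derived from effective functionals. Two-component Gross–Pitaevskii energies lead to weighted isoperimetric problems [5], and scalar nonlocal energies converge to perimeters [6]. Fronts in classical two-species models were studied in Ref. [7], and walls pinned at necks in Ref. [8]. We know of no derivation of the wall location from the Hamiltonian of a continuum Fermi gas.

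Here we give such a derivation, with no density-functional or Hartree–Fock assumption, and turn it into a design rule. The price is that the interaction has a finite range and the results are asymptotic in the atom number.

Section II defines the model. Section III explains why we depart from contact interactions and specifies the barbell. Section IV states the results: the wall location in a general trap (IV A), the design rule (IV B), and the control of orientation (IV C). The longer proofs are in the Appendix.

## II. Many-body framework and interface functionals

Let the trap $V\in C^2(\mathbb R^2)$ be bounded, together with its first two derivatives. Fix $\mu$ between $\min V$ and $\liminf_{|\mathbf r|\to\infty}V$, with $\nabla V\ne0$ on $\{V=\mu\}$. Put
$$U=[\mu-V]_+,\qquad \Omega=\{U>0\},\qquad M=\int U .$$
For even $N$, define $h$ by $2\pi h^2N=M$. With $N/2$ fermions of each species $\pm$, the Hamiltonian is
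$$H=\sum_{s=\pm}\sum_{i=1}^{N/2}\Big[-\tfrac{h^2}{2}\Delta_{\mathbf r_i^s}+V(\mathbf r_i^s)\Big]+c\,h^2\sum_{i,j}J_\varepsilon(\mathbf r_i^+-\mathbf r_j^-).\tag{1}$$
Here $J_\varepsilon=\varepsilon^{-2}J(\cdot/\varepsilon)$. The kernel $J\ge0$ is continuous, radial, and supported in the unit disc, with $J(0)>0$ and $\int J=1$.

The operator $H/h^2$ describes, in units $\hbar=m=1$, a trap whose depth grows with $N$. Thus $c$ is normalized as in Ref. [1], and $U$ is the local Fermi energy of a polarized gas. We let $N\to\infty$ with
$$\varepsilon\to0,\qquad h^6|\ln\varepsilon|/\varepsilon^7\to0.\tag{2}$$
This includes $\varepsilon=N^{-\beta}$ for $0<\beta<3/7$. The interparticle distance is of order $N^{-1/2}$.

Let $E_0=\inf\operatorname{spec}H$. A sequence of pure or mixed states has *low energy* if $\langle H\rangle-E_0=o(\varepsilon N)$. Ground states are a special case.

A nondegenerate ground state has equal mean densities for the two species, by symmetry. We therefore study single snapshots of all positions $\mathbf r=(x,y)$, through
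$$\nu^\pm=2\pi h^2\sum_i\delta_{\mathbf r_i^\pm},\qquad D=\sum_i\operatorname{sgn}x_i^+-\sum_j\operatorname{sgn}x_j^- .$$
Each $\nu^\pm$ has mass $M/2$. Distances between measures refer to the bounded-Lipschitz metric. The fraction of misplaced atoms is $(1-|D|/N)/2$, and we say that the trap *filters* if $|D|/N\to1$ in probability.

Two functionals describe a wall. Put $g=c/2\pi$ and
$$W(a,b)=(a+b-1)^2+2(g-1)ab,\qquad a,b\ge0.$$
For $g>1$, $W$ vanishes only at $(1,0)$ and $(0,1)$. A *profile* is a pair of monotone functions $p,q:\mathbb R\to[0,1]$ equal to $(0,1)$ far to the left and $(1,0)$ far to the right. The wall tension is
$$\sigma=\inf_{p,q}\int d\mathbf z\,J(\mathbf z)\,\tau(z_1),\qquad \tau(z)=\int dx\,W\big(p(x),q(x-z)\big).\tag{3}$$
It is positive for $g>1$. Indeed, $W$ is bounded below on $[0,\frac12]^2\cup[\frac12,1]^2$, so $\tau(z)\ge \text{const}\,|z-z_0|$ for some $z_0$. Hence $\sigma\ge\text{const}\int J|z_1|$.

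A *bisection* is a set $E\subset\Omega$ with $\int_EU=M/2$. Its weighted perimeter is
$$\operatorname{Per}(E)=\int_\Omega U^2|\nabla 1_E|,\tag{4}$$
the integral of $U^2$ along its boundary. Let $\operatorname{Per}_*$ be the minimum over bisections and $\mathcal M$ the set of minimizers. By compactness and lower semicontinuity for functions of bounded variation (BV), $\mathcal M$ is nonempty and compact in $L^1$.

## III. Blueprint of a filter

The first ingredient is an interaction that breaks spin-rotation symmetry. A contact interaction does not, because antisymmetry makes it equivalent to a spin-independent one. The finite-range interaction in Eq. (1) does.

**Proposition 1.** *Consider $N$ spin-$\frac12$ fermions with $S^z=0$, in a state that commutes with the total spin $\mathbf S^2$. Then $\langle D^2\rangle\le\frac35(N+2)^2$.*

*Proof.* Let $\mathbf S_L,\mathbf S_R$ be the spins of the two half-planes. Then $D=4S_R^z$ commutes with their quantum numbers, which obey $j_L+j_R\le N/2$. In $|j_L,j_R;S,0\rangle$, the standard matrix elements of $S_R^z$ give $\langle D^2\rangle=4[f(S)+f(S+1)]$. Here $f(0)=0$ and
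$$f(S)=\frac{[S^2-(j_L-j_R)^2]\,[(j_L+j_R+1)^2-S^2]}{4S^2-1}.$$
The ratio $S^2/(4S^2-1)$ is $\frac13$ at $S=1$ and at most $\frac4{15}$ for $S\ge2$. These add to $\frac35$. ∎

The proposition covers all Gibbs states and nondegenerate eigenstates of a rotation-invariant Hamiltonian in this sector. For large $N$, they misplace at least 11% of the atoms on average, in any trap. For a true contact gas, the separated profiles of Ref. [1] must therefore be read as symmetry-broken states.

The second ingredient is the geometry. Let $U_B$ and $U_R$ be continuous unimodal functions, each positive exactly on a bounded interval. Put $\mathbf r_\pm=(\pm(d/2+R),0)$. A *barbell* is a trap, even in $x$, such that
$$U(\mathbf r)=U_B(y)\,1_{|x|<d/2}+\sum_\pm U_R(|\mathbf r-\mathbf r_\pm|-R)\tag{5}$$
outside two junction discs centred at $(\pm d/2,0)$. Inside these discs we require only that $U$ be at least the ring term. We also assume that $\Omega\cap\{x>0\}$ is connected.

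The potential of Ref. [1] takes this form once its kinks and steps are rounded and its Gaussian tails are cut off. The weights of the bridge and of one ring arm are
$$w_B=\int U_B^2,\qquad w_R=\int U_R^2.$$

## IV. Results

### A. Location of the wall in a general trap

**Theorem 2.** *Assume (2). For $c>2\pi$,*
$$\frac{E_0}{N}=\mu-\frac1{2M}\int U^2+\frac{\varepsilon\,\sigma}{2M}\operatorname{Per}_*+o(\varepsilon).\tag{6}$$
*In any low-energy sequence, the distance of $(\nu^+,\nu^-)$ from the set $\{(U1_E,U1_{\Omega\setminus E}):E\in\mathcal M\}$ tends to zero in probability.*

*For $0<c<2\pi$, low-energy states are mixed: $\nu^+$ and $\nu^-$ converge in probability to the same density.*

The proof occupies Appendices 1–5. Above threshold, $c$ and $J$ enter only through $\sigma$, so the wall location is determined by the trap and its filling alone.

**Corollary 3.** *Let $c>2\pi$ and let $V$ be even in $x$. If the halves $\Omega\cap\{\pm x>0\}$ are the only minimal bisections, all low-energy sequences filter. If the halves are not minimal, the misplaced fraction exceeds a positive constant with probability tending to one.*

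*Proof.* The limiting measures give no mass to the line $x=0$, so $D/N$ follows their limit. For the second claim, $\mathcal M$ is compact and contains neither half. ∎

The gas separates completely in both cases. Separation of the species therefore does not by itself certify a filter.

### B. Design rule for the barbell

**Theorem 4.** *Fix $U_B$, $U_R$, the ratio $d/R$, the radius of the junction discs, and a bound on $U$. Suppose the rings hold most of the gas, $d\int U_B<4\pi R\int U_R$. For all sufficiently large $R$:*

1. *If $w_B<2w_R$, the two halves are the only minimal bisections, and $\operatorname{Per}_*=w_B$.*
2. *If $w_B>4w_R$, the halves are not minimal.*

The proof is in Appendix 6. By Corollary 3, the first barbell filters at every $c>2\pi$, whatever the shape of its junctions. The second filters at no $c>2\pi$.

The 20000-atom design of Ref. [1] has equally deep, nearly Gaussian cross-sections. Their widths are $\Delta_B=1.5\,\mu$m and $\Delta_R^2/(8R)\approx1.53\,\mu$m. Thus $w_B\approx w_R$, well inside the first range. We have not quantified how large $R$ must be.

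### C. Choosing the orientation

The two filtered patterns are equivalent by symmetry. To select one, put
$$O=\sum_i\tanh x_i^+-\sum_j\tanh x_j^-,\qquad H_B=H-BO.$$

**Theorem 5.** *Let $c>2\pi$, let $V$ be even in $x$, and let the halves be the only minimal bisections. If $N^{-3}\ll B\ll\varepsilon$, then $D/N\to+1$ in probability for all states within $o(BN)$ of the lowest energy of $H_B$.*

*Proof.* We use a variational argument in the spirit of Ref. [9]. By Theorem 2, $O/N$ concentrates at $\pm o_*$ in low-energy states, where $o_*=M^{-1}\int U|\tanh x|$.

Take $\Psi$ with $\langle H\rangle\le E_0+N^{-2}$. Choose smooth functions with $f_+^2+f_-^2=1$ and $f_\pm(s)=1$ for $\pm s\ge o_*/2$. By the IMS localization formula, splitting $\Psi$ into $f_\pm(O/N)\Psi$ costs $O(h^2/N)=O(N^{-2})$. Now exchange the species in the second piece, which preserves $\langle H\rangle$ and reverses $O$. The resulting mixed state shows that
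$$\inf H_B\le E_0+O(N^{-2})-BN\,(o_*-o(1)).$$
A state as in the theorem thus has $\langle H\rangle\le E_0+O(BN)$, so it has low energy. Since $\langle H\rangle\ge E_0$, it also has $\langle O\rangle/N\ge o_*-o(1)$. The value $-o_*$ therefore has vanishing probability. ∎

## V. Conclusions

For the Hamiltonian (1), passive filtering holds for the exact low-energy states and is governed by the geometric problem (4). This replaces a parameter scan by a criterion that applies to any smooth trap in our class. It also identifies barbells that separate the gas but do not filter it.

Our results do not give error bars at fixed $N$, and they do not address the point $c=2\pi$, thermal states, or the time needed to separate. For $2w_R\le w_B\le4w_R$, Corollary 3 still applies, but we have not solved the bisection problem. Whether a contact gas filters with the help of a bias also remains open.

## Appendix

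We work with
$$\mathcal H=4\pi h^2(H-\mu N)+\int U^2 .$$
Equation (6) says that $\inf\mathcal H=\varepsilon\sigma\operatorname{Per}_*+o(\varepsilon)$. Constants $C$ do not depend on $N$. The assumptions on $V$ give
$$|\{|V-\mu|<s\}|\le Cs\quad\text{for small }s.\tag{A1}$$

### 1. One-body bounds

Let $K=-h^2\Delta/2$ and $H_1=K+V-\mu$, and let $0\le\gamma\le1$ be a one-body density matrix. For a constant $a$, the kernel of $[a-K]_+$ has diagonal $[a]_+^2/4\pi h^2$. Hence, for real $\psi$,
$$4\pi h^2\operatorname{Tr}[\psi(K-a)\psi\gamma]\ge-[a]_+^2\int\psi^2.\tag{A2}$$

We also use coherent states [10]. Let $\phi$ be a smooth radial bump of radius $\sqrt h$ with $\int\phi^2=1$, and let $\phi_{\mathbf z}=\phi(\cdot-\mathbf z)$. Then
$$\int d\mathbf z\,\phi_{\mathbf z}(K-a(\mathbf z))\phi_{\mathbf z}=K+\tfrac{h^2}2\|\nabla\phi\|^2-a*\phi^2 .$$
For $a=\mu-V+s+Ch$, this is at most $H_1-s$. Apply (A2) with $\psi=\chi\phi_{\mathbf z}$, and use that $[a]_+^2$ has a Lipschitz gradient. For Lipschitz $0\le\chi\le1$ and small $s\ge0$, we get
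$$4\pi h^2\operatorname{Tr}[\chi(H_1-s)\chi\gamma]\ge-\int\chi^2[\mu-V+s]_+^2-Ch.\tag{A3}$$

### 2. Reduction to a classical functional

We coarse-grain as in Ref. [11], but cutting the whole gas into boxes would be too costly. Instead we measure the cell densities gently and cut only near walls and near the rim.

Let $g>1$. Put $t=h/\varepsilon$ and
$$\lambda=\max\{t^6|\ln\varepsilon|/\varepsilon,\ 1/|\ln\varepsilon|\},\quad \kappa^3=\varepsilon\lambda^{1/2},\quad \xi=\lambda^{1/8},\quad\eta=\lambda^{1/32}.$$
By (2), $\lambda\to0$ and
$$\vartheta:=\xi+\frac{\varepsilon+t^2}{\kappa}+\frac{t^6}{\xi^2\kappa^3}=o(\eta^2),\qquad \kappa^3+h+\frac{t^6|\ln\kappa|}{\xi^{2}}=o(\varepsilon).\tag{A4}$$

Fix a small $\delta>0$, on which $C$ may now depend. Tile the plane with cells $Q$ of side $\ell=\delta\varepsilon$, and let $U_Q$ be the value of $U$ at the centre. Let $\theta_Q=\chi_Q^2$ be a partition of unity made of translates of one smooth bump, supported in the concentric squares of side $2\ell$. Then $\int\theta_Q=\ell^2$.

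Call two cells *near* if their centres are within $2\varepsilon$. Call $Q$ *core* if $U_Q\ge\kappa$, and *outer* otherwise. For core cells, define
$$u_Q=\frac{\nu^+(\theta_Q)}{\ell^2U_Q},\qquad v_Q=\frac{\nu^-(\theta_Q)}{\ell^2U_Q}.$$

Define $g'$ and $J'$ by $\int J'=1$ and
$$g'J'(\mathbf z)=g\min_{|\mathbf z'-\mathbf z|\le5\delta}J(\mathbf z').$$
Let $W'$ and $\sigma'$ be the corresponding quantities. For small $\delta$ we have $g'>1$. The matrix
$$k_{QQ'}=\ell^{-2}\int_Q\int_{Q'}J'_\varepsilon(\mathbf r-\mathbf r')$$
is symmetric with unit row sums. It vanishes unless the cells are near, and is bounded below for equal or edge-adjacent cells. Pointwise, the interaction term of $\mathcal H$ is at least
$$2g'\ell^2\sum_{Q,Q'\ \rm core}k_{QQ'}U_QU_{Q'}u_Qv_{Q'}.\tag{A5}$$

**Lemma A.** *For any state, there are random cell functions $a,b\ge0$, defined jointly with the snapshot, such that $|a_Q-u_Q|\le2\eta$ and $|b_Q-v_Q|\le2\eta$ on core cells, and*
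$$\langle\mathcal H\rangle\ge(1-o(1))\,\mathbb E F-o(\varepsilon),\qquad F=\ell^2\sum_{Q,Q'}k_{QQ'}U_QU_{Q'}W'(a_Q,b_{Q'}).$$

*Proof.* It suffices to treat pure states $\Psi$.

*Step 1: measurement.* Choose a smooth $f$ supported in $(-1,1)$ with $\sum_{n\in\mathbb Z}f(s-n)^2=1$. Split $\Psi$ using the multipliers
$$\prod_{Q\ \rm core}f(u_Q/\xi-n_Q)\,f(v_Q/\xi-n_Q').$$
They preserve antisymmetry, and their squares sum to one. The outcome is thus a random variable whose joint law with the positions leaves the snapshot distribution unchanged. The measured values $\bar u_Q=\xi n_Q$ and $\bar v_Q=\xi n'_Q$ are nonnegative and within $\xi$ of $u_Q$ and $v_Q$.

Since $|\nabla\theta_Q|^2\le C\theta_Q/\ell^2$, the IMS cost in $\mathcal H$ is at most
$$C\xi^{-2}t^6\,\mathbb E\sum_{Q\ \rm core}\ell^2\,\frac{u_Q+v_Q}{U_Q}.\tag{A6}$$

*Step 2: classification.* Fix an outcome. Let $P_+^0$ consist of the core cells with $|\bar u_Q-1|\le\eta$ and $\bar v_Q\le\eta$. Define $P_-^0$ with the species exchanged, and call the cells of both sets *pure*. Let $P_\pm^{n+1}$ consist of the cells all of whose near cells lie in $P_\pm^n$. Core cells outside $P_+^2\cup P_-^2$ are *active*.

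Set
$$a_Q=\begin{cases}0&Q\in P_-^1\text{ or }Q\text{ outer},\\ 1&Q\in P_+^2,\\ \bar u_Q&\text{otherwise,}\end{cases}$$
and define $b_Q$ symmetrically. Errors will be measured by
$$\mathcal N=\ell^2\sum_{Q\ \rm active}U_Q^2(1+a_Q^2+b_Q^2).$$

*Step 3: energy of one outcome.* Apply the one-body IMS formula to each species. Use $\chi_Q$ for each active cell, and one merged cutoff $(\sum\theta_Q)^{1/2}$ for each of three classes: $P_+^2$, $P_-^2$, and the outer cells. These three classes do not touch one another. The IMS error function is therefore at most $Ct^2$ and is supported in the supports of active cells. Its contribution from core cells is at most $C(t^2/\kappa)\mathcal N$, because nonactive core cells are pure.

The remaining terms are bounded as follows. We describe species $+$; species $-$ is symmetric.

(i) On the outer cells, include the IMS error as $s=Ct^2$ in (A3). By (A1), this part is at least $-C(\kappa^3+h)$.

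(ii) On $P_+^2$, (A3) with $s=0$ cancels the corresponding part of $\int U^2$, up to $Ch$.

(iii) On $P_-^1$, discard the kinetic energy. A cell $Q$ then contributes at least $-2(1+o(1))\ell^2U_Q^2\langle u_Q\rangle$. All cells near $Q$ lie in $P_-^0$, so the terms of (A5) with first index $Q$ give at least $2g'(1-o(1))\ell^2U_Q^2\langle u_Q\rangle$. The sum is nonnegative because $g'>1$. No term of (A5) is used for both species, since $P_+^0\cap P_-^0=\emptyset$.

(iv) On an active cell outside $P_-^1$, write $H_1=(K-U_Qa_Q)+(U_Qa_Q-U)$. By (A2) and $|u_Q-a_Q|\le\xi$, the cell contributes at least
$$\ell^2U_Q^2\big[a_Q^2-2a_Q-C\vartheta(1+a_Q^2)\big].$$

(v) The unused nonzero terms of (A5) have $Q\notin P_-^1$ and $Q'\notin P_+^1$. Since the two cells are near, both are active, with $a_Q=\bar u_Q$ and $b_{Q'}=\bar v_{Q'}$. Hence $u_Qv_{Q'}\ge a_Qb_{Q'}-\xi(a_Q+b_{Q'})$. For all other pairs, $k_{QQ'}a_Qb_{Q'}=0$.

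Write $W'(a,b)=\omega(a)+\omega(b)+2g'ab$ with $\omega(a)=a^2-2a+\frac12$. Adding (i)–(v) and the rest of $\int U^2$ gives
$$\ell^2\sum_{Q\ \rm active}U_Q^2[\omega(a_Q)+\omega(b_Q)]+2g'\ell^2\sum_{Q,Q'} k_{QQ'}U_QU_{Q'}a_Qb_{Q'},$$
up to errors $C\vartheta\mathcal N+o(\varepsilon)$. This equals $F$ up to errors of the same size. Indeed, $\omega(a_Q)+\omega(b_Q)=0$ on $P_\pm^2$, the outer cells contribute $O(\kappa^3)$ to $F$, and $\sum_{Q'}k_{QQ'}U_{Q'}=U_Q(1+O(\varepsilon/\kappa))$ on core cells.

By (A1), $\sum_{\rm core}\ell^2/U_Q\le C|\ln\kappa|$. So (A6) is also at most $C\vartheta\,\mathbb E\mathcal N+o(\varepsilon)$. Altogether,
$$\langle\mathcal H\rangle\ge\mathbb E[F-C\vartheta\mathcal N]-o(\varepsilon).\tag{A7}$$

*Step 4: absorbing the errors.* For $b\le a$ we have $(a-1)^2+b^2\le2(a+b-1)^2+3ab$. Thus $W'$ controls the squared distance to its two zeros. Every nonpure cell, including an outer one, therefore satisfies
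$$W'(a_Q,b_Q)\ge\eta^2(1+a_Q^2+b_Q^2)/C .$$
Within distance $4\varepsilon$ of an active cell there is either a nonpure cell or an edge-adjacent pair $Q\in P_+^0$, $Q'\in P_-^0$. In the latter case $W'(a_Q,b_{Q'})\ge1/C$.

Each such cell or pair serves boundedly many active cells, all with comparable $U_Q$. Hence $\mathcal N\le C\eta^{-2}F$, and (A4) and (A7) give the lemma. ∎

### 3. The sharp-interface bound

**Lemma B.** *If $F\le C\varepsilon$ along a sequence, then a subsequence satisfies $(a,b)\to(1_E,1_{\Omega\setminus E})$ in $L^2_{\rm loc}(\Omega)$ for some set $E$, and $\liminf F/\varepsilon\ge\sigma'\operatorname{Per}(E)$.*

*Proof.* If edge-adjacent cells have $a_Q>\frac12\ge a_{Q'}$, then $W'(a_Q,b_Q)+W'(a_{Q'},b_Q)\ge1/C$. So $\{a>\frac12\}$ has locally bounded perimeter in $\Omega$. BV compactness and the diagonal terms of $F$ give the convergence.

Truncating $a$ and $b$ at 1 does not increase $W'$, so assume $a,b\le1$. Put
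$$e_\varepsilon(\mathbf r)=\varepsilon^{-1}\int d\mathbf z\,J'(\mathbf z)\,W'\big(a(\mathbf r),b(\mathbf r-\varepsilon\mathbf z)\big).$$
For $0\le\zeta\in C_c^\infty(\Omega)$ and $\mathbf n=\int_{\Omega\setminus E}\nabla\zeta$, we claim that
$$\liminf\int\zeta e_\varepsilon\ge\sigma'|\mathbf n|.\tag{A8}$$
The proof is a weighted form of the monotone rearrangement used in Refs. [6,7].

Assume $\mathbf n\ne0$. For $s,s'\in(0,1)$, put
$$Z=\int\zeta,\qquad A(s)=\int\zeta\,1_{a>s},\qquad B_{\mathbf z}(s')=\int\zeta(\mathbf r)\,1_{b(\mathbf r-\varepsilon\mathbf z)>s'}.$$
Shifting $\zeta$ gives $B_{\mathbf z}=B_0+\varepsilon\,\mathbf z\cdot\mathbf n+o(\varepsilon)$ in $L^1(ds')$, uniformly for $|\mathbf z|\le1$. The two level sets intersect in $\zeta$-measure at least $[A+B_{\mathbf z}-Z]_+$. The layer-cake formula therefore bounds $\int\zeta\,W'(a,b(\cdot-\varepsilon\mathbf z))$ below by
$$Z-2\int_0^1(1-s)\,[A(s)+B_{\mathbf z}(s)]\,ds+2g'\iint[A(s)+B_{\mathbf z}(s')-Z]_+\,ds\,ds'.$$
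Set $\alpha=(Z-A)/(\varepsilon|\mathbf n|)$, $\beta=B_0/(\varepsilon|\mathbf n|)$, and $z=\mathbf z\cdot\mathbf n/|\mathbf n|$. Up to $o(\varepsilon)$, the last display is $\varepsilon|\mathbf n|$ times
$$2\int_0^1(1-s)\,[\alpha(s)-\beta(s)-z]\,ds+2g'\iint[\beta(s')+z-\alpha(s)]_+\,ds\,ds'.$$
By the layer-cake formula again, this is exactly $\tau(z)$, computed with $W'$, for the profile $p(x)=|\{\alpha<x\}|$, $q(x)=|\{\beta>x\}|$. Averaging with the radial kernel $J'$ proves (A8).

Any weak limit $m$ of $e_\varepsilon\,d\mathbf r$ thus satisfies $\int\zeta\,dm\ge\sigma'|\int\zeta\,\nabla1_E|$ for all $\zeta\ge0$. Hence $m\ge\sigma'|\nabla1_E|$. Integrating against $U^2$ over compact subsets of $\Omega$ finishes the proof. ∎

In Lemma B, the snapshots converge to $(U1_E,U1_{\Omega\setminus E})$ on compact subsets of $\Omega$, because $\eta\to0$. The two limits have total mass $M$, and each has mass at most $M/2$. So $E$ is a bisection, and no mass escapes.

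For $\varrho>0$, let $\operatorname{Per}_\varrho$ be the infimum of Per over bisections at distance at least $\varrho$ from $\mathcal M$, capped at $\operatorname{Per}_*+1$. By compactness, $\operatorname{Per}_\varrho>\operatorname{Per}_*$. Applied to a violating sequence, Lemma B shows that $F/\varepsilon\ge\sigma'\operatorname{Per}_*-o(1)$ uniformly over outcomes. The same holds with $\operatorname{Per}_\varrho$ when the snapshot is at distance at least $\varrho$ from $\mathcal M$.

Next let $\delta\to0$. Monotonicity of profiles gives $|\tau(z)-\tau(0)|\le C|z|$, and $W'\ge\frac{g'-1}{g-1}W$. Therefore
$$\sigma'\ge\tfrac{g'-1}{g-1}\big(\sigma-C\|J-J'\|_1\big)\longrightarrow\sigma,$$
with $C$ independent of $\delta$. Lemma A now yields
$$\langle\mathcal H\rangle/\varepsilon\ge\sigma\Big[\operatorname{Per}_*+(\operatorname{Per}_\varrho-\operatorname{Per}_*)\operatorname{Prob}(\text{distance}\ge\varrho)\Big]-o(1).\tag{A9}$$

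### 4. A matching trial state

A minimal bisection can be approximated, in weighted perimeter, by smooth bisections compactly contained in $\Omega$. To see this, first intersect it with $\{U>s\}$, which adds $O(s^2)$ to the perimeter. Then smooth it and restore its mass with a small disc, in the standard way [12].

Let $E$ be such a smooth set, with signed distance $\mathfrak d$, positive inside. Take a continuous profile $(p,q)$ that is constant for $|x|\ge L$. By mollification, such profiles suffice in (3).

Choose smooth functions of $\mathfrak d/\varepsilon$ with $\chi_+^2+\chi_0^2+\chi_-^2=1$. Require $\chi_0=1$ for $|\mathfrak d|\le(L+2)\varepsilon$ and $\chi_0=0$ for $|\mathfrak d|\ge(L+3)\varepsilon$, with $\chi_\pm$ supported in $\pm\mathfrak d>0$. Let $\tilde\phi$ be like $\phi$ but with radius $\sqrt{h\varepsilon}$, and let $\Pi(a)=1(K\le a)$. Define
$$\gamma^+=\int d\mathbf z\Big[\chi_+\phi_{\mathbf z}\,\Pi\big((1+s_+)U(\mathbf z)\big)\,\phi_{\mathbf z}\chi_++\chi_0\tilde\phi_{\mathbf z}\,\Pi\big(U(\mathbf z)\,p(\mathfrak d(\mathbf z)/\varepsilon)\big)\,\tilde\phi_{\mathbf z}\chi_0\Big].$$
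Define $\gamma^-$ likewise with $\chi_-$, $s_-$, and $q$. Then $0\le\gamma^\pm\le1$.

The operator $\psi\Pi(a)\psi$ has density $a\psi^2/2\pi h^2$ and kinetic energy
$$\frac1{4\pi h^2}\int\big(a^2\psi^2+h^2a|\nabla\psi|^2\big).$$
Since $E$ is a bisection, suitable $s_\pm=O(\varepsilon+\sqrt h)$ make both traces exactly $N/2$. Each $\gamma^\pm$ is then the one-body matrix of a mixed $N/2$-fermion state [13]. In the product of these states, the interaction energy depends only on the two densities.

The contributions to $\mathcal H$ are as follows.

- The bulk parts give $-\int\chi_\pm^2U^2+O(h+s_\pm^2)$.
- The gradient terms in the wall strip are $O(\varepsilon\cdot h^2/(h\varepsilon))=O(h)$.
- The species interact only where $\chi_0=1$. There, smoothing by $\tilde\phi^2$ changes the scaled densities by $o(1)$ uniformly, on an area $O(\varepsilon)$.

In coordinates normal and tangential to $\partial E$, we obtain
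$$\langle\mathcal H\rangle=\varepsilon\operatorname{Per}(E)\int dx\Big[\omega(p)+\omega(q)+2g\int d\mathbf z\,J(\mathbf z)\,p(x)\,q(x-z_1)\Big]+o(\varepsilon).$$
The integral equals $\int J\tau$. Indeed, shifting $\omega(q)$ by $z_1$ changes it by a term linear in $z_1$, which averages to zero.

Hence $\inf\mathcal H\le\varepsilon\sigma\operatorname{Per}_*+o(\varepsilon)$. Together with (A9), this proves Theorem 2 for $c>2\pi$.

### 5. Below threshold

For $g<1$, choose $\tilde\mu<\mu$ so that $\tilde U=[\tilde\mu-V]_+$ has integral $(1+g)M/2$. Define $\tilde{\mathcal H}$ with $\tilde\mu$ and $\tilde U$. Repeat Steps 1–3 of Lemma A, declaring no cell pure.

Without (A1), the additive errors are $O(\kappa^2+h+t^6/\xi^2\kappa)=o(1)$. So (A7) holds with $o(1)$ in place of $o(\varepsilon)$. With $a_*=1/(1+g')$, we have
$$W'(a,b)\ge\tfrac{g'-1}{g'+1}+(1-g')\big[(a-a_*)^2+(b-a_*)^2\big].$$
The quadratic term absorbs the error $\vartheta\mathcal N$, and
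$$\langle\tilde{\mathcal H}\rangle\ge\tfrac{g'-1}{g'+1}\int\tilde U^2+\tfrac{1-g'}4\,\mathbb E\sum_{\rm core}\ell^2\tilde U_Q^2\big[(a_Q-a_*)^2+(b_Q-a_*)^2\big]-o(1).$$
The trial matrices $\gamma^\pm=\int d\mathbf z\,\phi_{\mathbf z}\Pi(\tilde U(\mathbf z)/(1+g))\phi_{\mathbf z}$ have trace $N/2$ and give $\frac{g-1}{g+1}\int\tilde U^2+o(1)$. Letting $N\to\infty$ and then $\delta\to0$ shows that both $\nu^\pm$ converge to $\tilde U/(1+g)$. This completes the proof of Theorem 2. ∎

### 6. Minimal bisections of the barbell

Consider a straight guide whose profile $n(y)$ is unimodal, is positive exactly on an interval $I$, and peaks at $y_0$. Put $w=\int n^2$. Give a position $x$ the sign $+$ if $(x,y_0)\in E$ and $-$ otherwise, using the right-continuous representative of almost every slice. Put
$$G(x)=\int n^21_E\,dy,\qquad T(x)=\int n^2|\partial_y1_E| .$$
If $1_E(x,y)\ne1_E(x,y_0)$, there is a jump between $y$ and $y_0$. By unimodality,
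$$n(y)^2\le T(x).\tag{A10}$$
In particular, $G\le|I|\,T$ at $-$ positions.

**Lemma C.** *If each sign occupies a length of at least $2\pi|I|$, the perimeter in the guide is at least $w$. Equality holds only for a single straight cut across the guide.*

*Proof.* Choose $x_0$ with a length $\pi|I|$ of one sign, say $+$, to its left and at least that length of the other sign to its right. For $x>x_0$, let the angle $\theta(x)$ start at zero and grow with slope $1/(2|I|)$ on $-$ positions until it reaches $\pi/2$. The perimeter to the right of $x_0$ is at least
$$\int\cos\theta\,|dG|+\int T\sin\theta\,dx\ \ge\ G(x_0+)+\int(T-\theta'G)\sin\theta\,dx,$$
and $T-\theta'G\ge T/2$.

Likewise, the left part contributes at least $w-G(x_0-)$. The section $x=x_0$ contributes at least $|G(x_0+)-G(x_0-)|$. The sum is at least $w$.

Equality forces $T=0$ almost everywhere that $\theta>0$, so there are pure sections of both signs. Between them, the $x$-derivative alone costs $w$. Hence $\partial_y1_E=0$, and there is exactly one jump. ∎

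*Proof of Theorem 4.* Let $w_B<2w_R$ and $E\in\mathcal M$. The central cut shows that $\operatorname{Per}(E)\le w_B$.

Use polar coordinates on each ring, measuring length along its inner circle. The perimeter in the ring is then at least that in a straight periodic guide with profile $U_R$. Suppose both signs occupy a length of at least $4\pi|I|$. Rotating a diameter gives two half-rings that each contain half of each length. Lemma C then yields a perimeter of at least $2w_R$, a contradiction. So each ring has a single sign, except on a bounded length.

By (A10) and the Cauchy–Schwarz inequality, the mass in any guide that disagrees with its local sign is at most $C\int\sqrt T\,dx=O(\sqrt R)$. The junctions have mass $O(1)$. Thus each ring lies in $E$ or in its complement, up to mass $O(\sqrt R)$.

The rings together exceed half the total mass by an amount of order $R$, so they have opposite signs. The bridge is then shared equally up to $O(\sqrt R)$. Both signs therefore occupy a length of order $d$ between the junctions.

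By Lemma C, this part of the bridge alone contributes at least $w_B$. So $E$ has one straight cut there and no boundary elsewhere. Connectedness and the mass constraint place the cut at $x=0$.

If $w_B>4w_R$, take one arc from each ring, away from the junctions and bounded by radial cuts, with total mass $M/2$. This bisection has perimeter $4w_R<w_B$. ∎
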